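# Global ground states of a rotating two-component Bose gas in an anharmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the mean-field energy of a rotating two-component Bose gas with equal scattering lengths in a weakly quartic trap over all order parameters in the lowest Landau level. We prove necessary and sufficient conditions for a common multiply-quantized vortex to be the ground state, and obtain the neighbouring mixed phases in closed form. Below an explicit coupling, which grows as the $3/2$ power of the vortex charge, we determine the complete phase diagram for every population ratio. The transitions are all continuous there only if the populations are equal. Otherwise the angular momentum per particle jumps by $\hbar|N_A-N_B|/(N_A+N_B)$ once for every unit of circulation. The jump persists in the full Gross-Pitaevskii theory at small anharmonicity and nearly equal scattering lengths.

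---

A trap that is steeper than harmonic can hold a condensate at any rotation frequency, and it can stabilize vortices of multiple quantization. For one weakly interacting component, the phase diagram has been obtained by comparing the energies of such vortices and testing their local stability [1], recently also for power-law and hard-wall traps [2]. Proofs that no other state lies lower are scarce. In the lowest Landau level of a harmonic trap they exist for zero circulation and, in a non-explicit interval, for unit circulation [3,4]. Giant vortices have been established in limits of extreme rotation [5].

A second component adds coreless vortices and superpositions of two orbitals. These have been studied in harmonic traps [6] and on a ring [7]. Seiringer [8] showed that, for equal scattering lengths, the energy of a multi-component gas is the restriction of a convex functional of the density matrix. If only the total particle number is fixed, the two minima agree once there are enough components.

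The closest work is that of Karabulut, Malet, Kavoulakis, and Reimann [9], who considered two components in a quartic trap. They derived the local stability limits of the states in which both components carry the same vortex, and concluded that all transitions are continuous. Their expansion does not exclude distant states of lower energy, and it does not determine the ground state away from these limits.

Here we treat the global problem at fixed populations. We prove that the stability limits are global, correct them for charge six and higher, and solve the mixed phases. For unequal populations there remains a window in which the convexity argument of Ref. [8] does not give the ground state. We solve this window with a new inequality for the purity of the density matrix, valid for every vortex charge, and find that it contains a first-order line.

We first set up the model and an exact energy identity. We then derive the continuous transitions, the discontinuous ones, and the resulting phase diagram. Finally we remove the restriction to the lowest Landau level.

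***Model.***— We use oscillator units and the model of Ref. [9]. The components have fractions $x_A\ge x_B>0$, with $x_A+x_B=1$, and normalized order parameters $\Psi_A,\Psi_B$. The energy per particle in the rotating frame is

$$
\mathcal E=\sum_i x_i\langle\Psi_i|-\tfrac12\nabla^2+\tfrac12\rho^2+\tfrac12\lambda\rho^4-\Omega L_z|\Psi_i\rangle+2\pi\sigma\sum_{i,j}a_{ij}x_ix_j\int|\Psi_i|^2|\Psi_j|^2 . \tag{1}
$$

Here $\sigma$ is the number of atoms per unit length. Until the last section we take $a_{ij}=a>0$ and restrict the $\Psi_i$ to the lowest Landau level, spanned by $\Phi_k=(\pi k!)^{-1/2}\rho^ke^{ik\phi}e^{-\rho^2/2}$, $k\ge0$. This describes the limit $\lambda\to0$ at fixed

$$
\nu=(\Omega-1)/\lambda-1,\qquad g=\sigma a/\lambda . \tag{2}
$$

We write $(m,m')$ for the state $\Psi_A=\Phi_m$, $\Psi_B=\Phi_{m'}$. Uniqueness always means uniqueness up to constant phases and rotations.

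The energy depends only on the density matrix $\gamma=\sum_ix_i|\Psi_i\rangle\langle\Psi_i|$. Let $\gamma_{kl}$ be its matrix elements, $p_k=\gamma_{kk}$ its occupations, and $n_\gamma=\sum\gamma_{kl}\Phi_k\Phi_l^*$ its density. Then $\mathcal E=1+\lambda+\lambda e[\gamma]$, where

$$
e[\gamma]=\sum_k\epsilon_kp_k+g\|n_\gamma\|^2,\qquad \epsilon_k=\tfrac12k(k+1)-\nu k . \tag{3}
$$

The norm belongs to the scalar product $\langle f,f'\rangle=2\pi\int f^*f'$. We define

$$
V_{kl}=\langle|\Phi_k|^2,|\Phi_l|^2\rangle=\frac{(k+l)!}{2^{k+l}k!\,l!},\qquad g_m=\frac{m+1}{V_{mm}} . \tag{4}
$$

Thus $g_m=1,4,8,64/5,\dots$, and $g_m\simeq\sqrt\pi\,m^{3/2}$ for large $m$. We also use

$$
V_{m,m+1}=V_{m+1,m+1}=V_{mm}-\frac1{2g_m},\qquad \frac{g_m}{g_{m-1}}=1+\delta,\qquad \delta=\frac3{2m-1}.
$$

Take a diagonal reference matrix $\gamma^0$ with occupations $p^0_k$. Expanding the square in Eq. (3) gives, for every density matrix $\gamma$,

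$$
e[\gamma]-e[\gamma^0]=\sum_kh_kp_k+g\|n_\gamma-n_{\gamma^0}\|^2,\qquad h_k=\epsilon_k+2g\sum_lV_{kl}p^0_l-\mu , \tag{5}
$$

where $\mu$ is fixed by $\sum h_kp_k^0=0$. If all $h_k\ge0$, then $\gamma^0$ is a global minimizer. It is the only one, because the $\gamma_{kl}$ are, up to normalization, the Taylor coefficients of $e^{\rho^2}n_\gamma$. This is the convexity argument of Ref. [8].

The minimizer must also be compatible with the populations. Suppose that $\gamma^0$ has weight $1-p$ in $\Phi_m$ and weight $p$ in $\Phi_{m'}$. Two decompositions of $\gamma^0$ into a pair of vectors differ by a $2\times2$ unitary matrix. Up to phases and a rotation, therefore,

$$
\begin{aligned}
\sqrt{x_A}\,\Psi_A&=\sqrt{1-p}\,\cos\theta\;\Phi_m+\sqrt p\,\sin\theta\;\Phi_{m'},\\
\sqrt{x_B}\,\Psi_B&=\sqrt{1-p}\,\sin\theta\;\Phi_m-\sqrt p\,\cos\theta\;\Phi_{m'},
\end{aligned}
\qquad \cos^2\theta=\frac{x_A-p}{1-2p}. \tag{6}
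$$

This is possible if and only if $p\le x_B$ or $p\ge x_A$. (For $p=x_A=x_B=1/2$ the angle $\theta$ is arbitrary.) The total density of these states is exactly axially symmetric.

***Continuous transitions.***— Fix $m$, take $m'=m+1$, and put $\kappa=g/g_m$. Then

$$
s\equiv h_{m+1}-h_m=m+1-\nu-\kappa(1-p). \tag{7}
$$

We consider either $p=0$ with $s\ge0$, or $0\le p\le1$ with $s=0$. In both cases $h_m=0$.

To control all the other $h_k$ we use their second differences. Let $r_k=V_{mk}/V_{mm}$. The relation $V_{m,k-1}/V_{mk}=2k/(m+k)$ gives $r_k\le1$ and, for $k\ge1$,

$$
c_{mk}\equiv2g_m(2V_{mk}-V_{m,k-1}-V_{m,k+1})=\frac{(m+1)\,r_k\,[3m-k-(m-k)^2]}{(k+1)(m+k)} . \tag{8}
$$

In particular,

$$
c_{mm}=1,\qquad c_{m,m-1}=c_{m,m-2}=1+\delta,\qquad c_{m,m-3}=\frac{(2m+2)(2m-6)}{(2m-1)(2m-3)}<1 .
$$

All remaining $c_{mk}$ are less than one. For $k>m$ this holds because the square bracket is less than $m+k$. For $k\le m-3$, lowering $k$ by one decreases the bracket and multiplies its positive prefactor by $2(k+1)/(m+k-1)\le1$. Hence $c_{mk}\le c_{m,m-3}$.

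The second differences of $h_k$ are

$$
d_k\equiv h_{k+1}-2h_k+h_{k-1}=1-\kappa\Big[(1-p)\,c_{mk}+p\,\frac{2m+1}{2m+4}\,c_{m+1,k}\Big]. \tag{9}
$$

With $u=\kappa\delta(1-p)$ and $v=\kappa\delta(1-2p)$, the values above give

$$
d_m=1-\kappa,\qquad d_{m-1}=1-\kappa-u,\qquad d_{m-2}=1-\kappa-v,
$$

and $d_k>1-\kappa$ for all other $k$. Summing twice, we find $h_{m-1}=1-\kappa-s$ and, for $j\ge2$,

$$
\begin{aligned}
h_{m+j}&>\tfrac12(1-\kappa)j(j-1)+js,\\
h_{m-j}&\ge F(j)\equiv\tfrac12(1-\kappa)j(j+1)-js-(j-1)u-(j-2)v .
\end{aligned} \tag{10}
$$

The second relation is an equality for $j=2,3$ and is strict for $j\ge4$. Here and below, terms and conditions involving a negative level are omitted.

For $m\ge1$, the condition $h_{m-1}\ge0$ forces $\kappa\le1$. Then all $h_{m+j}\ge0$, and $F$ is convex. Moreover,

$$
F(4)=\tfrac53F(3)+s+\tfrac13(u-v),\qquad u\ge v .
$$

If $F(3)\ge0$, it follows that $F(4)\ge F(3)$, and convexity gives $F(j)\ge0$ for all $j\ge3$. The infinitely many conditions $h_k\ge0$ thus reduce to those for $k=m-1,m-2,m-3$. For $m=0$, Eq. (10) settles $\kappa\le1$. If also $p=0$, no restriction on $\kappa$ is needed, since $c_{0k}<0$.

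Consider first $p=0$, and write $t=\nu-m$. Then

$$
h_{m+1}=1-t-\frac g{g_m},\quad h_{m-1}=t,\quad h_{m-2}=1+2t-\frac g{g_{m-1}},\quad h_{m-3}=3\Big(1+t-\frac g{g_{m-1}}\Big).
$$

These must also be nonnegative for $(m,m)$ to be a ground state. Indeed, if some $h_{m'}<0$, the state (6) with small $p$ changes the energy by $ph_{m'}+O(p^2)<0$. We conclude that *$(m,m)$ is a ground state if and only if*

$$
\begin{aligned}
&g\le g_m(1-t)&&(\text{all }m), \qquad\qquad & &t\ge0&&(m\ge1),\\
&g\le g_{m-1}(1+2t)&&(m\ge2), & &g\le g_{m-1}(1+t)&&(m\ge3),
\end{aligned} \tag{11}
$$

*and it is then the only one.* The region does not depend on the population ratio.

Each of these four lines is one of the stability limits in Ref. [9]. However, that work finds that the instability towards $\Phi_{m-2}$ comes first for $m\ge6$. Equation (11) shows that the instability towards $\Phi_{m-3}$ comes first for every $m\ge3$ and $t>0$. The region is therefore smaller than reported there, and its apex lies at $t=3/(4m+1)$.

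In the interior of the upper edge of this region, only $h_m$ and $h_{m'}$ vanish, with $m'=0$ for $m=2$ and $m'=m-3$ for $m\ge3$. Since $h_k\to\infty$ locally uniformly in the parameters, all other $h_k$ stay positive nearby. Just above the edge the exact ground state is therefore Eq. (6), with $p$ fixed by $h_{m'}=h_m$:

$$
p=\frac{\epsilon_m-\epsilon_{m'}+2g(V_{mm}-V_{mm'})}{2g(V_{mm}+V_{m'm'}-2V_{mm'})} . \tag{12}
$$

It remains so as long as $p\le x_B$ and all $h_k\ge0$.

Consider next $s=0$, which means

$$
p=1-(m+1-\nu)\,g_m/g . \tag{13}
$$

The values $0\le p\le1$ fill the wedge between the phases $(m,m)$ and $(m+1,m+1)$. Lines of constant $p$ are rays from the point $O$ with $\nu=m+1$, $g=0$. By Eq. (10), all $h_k\ge0$ when $\kappa\le\kappa_m(p)$, where

$$
\kappa_0=\kappa_1=1,\qquad \frac1{\kappa_2}=1+\frac{1-p}3,\qquad \frac1{\kappa_m}=1+\frac{\max(2-2p,\,3-4p)}{4m-2}\quad(m\ge3). \tag{14}
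$$

Note that $\kappa_m\ge3/4$ always. *For $\kappa\le\kappa_m(p)$, and $p\le x_B$ or $p\ge x_A$, the ground state is given by Eqs. (6) and (13) with $m'=m+1$.* For equal populations this covers the whole wedge up to $\kappa_m(p)$, and the angular momentum per particle, $\ell=m+p$, is continuous.

***Discontinuous transitions.***— For unequal populations, no pair of order parameters realizes $\gamma^0$ in the window $x_B<p<x_A$. The obstruction is a lower bound on the purity,

$$
\operatorname{Tr}\gamma^2=x_A^2+x_B^2+2x_Ax_B|\langle\Psi_A|\Psi_B\rangle|^2\ge x_A^2+x_B^2 .
$$

We therefore need to know how much energy purity costs. It is enough to find this at a single point $P$ of each wedge, namely $p=\kappa=1/2$. We show that *at $P$, for every $m\ge0$ and every density matrix $\gamma$,*

$$
e[\gamma]-e[\gamma^0]\ \ge\ \tfrac18\big(\operatorname{Tr}\gamma^2-\tfrac12\big), \tag{15}
$$

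*with equality if and only if $\gamma$ is diagonal and occupies only $\Phi_m$ and $\Phi_{m+1}$.* For such a $\gamma$, both sides equal $\frac14(p_{m+1}-\frac12)^2$ by Eq. (5). It remains to prove strict inequality for all other $\gamma$.

Put $H_k=4h_k$. At $P$ we have $s=v=0$ and $u=\delta/4$, with $\delta\le1$ for $m\ge2$. Equations (9) and (10) give $H_m=H_{m+1}=0$ and

$$
H_{m-1}=2,\quad H_{m+2}=2+\frac9{2m+4},\quad H_{m-j}\ge j^2+1,\quad H_{m+j}\ge j(j-1)\quad(j\ge1). \tag{16}
$$

We bound the last term of Eq. (5) by projecting $n_\gamma-n_{\gamma^0}$ on the three orthogonal functions

$$
f_0=|\Phi_{m+1}|^2-|\Phi_m|^2,\qquad f_1=\Phi_m\Phi_{m+1}^*,\qquad f_1^* .
$$

Their squared norms are $\|f_0\|^2=1/(2g_m)$ and $\|f_1\|^2=(2m+1)/(2g_m)$. The projections are $\langle f_0,n_\gamma-n_{\gamma^0}\rangle=\|f_0\|^2\,Y$ and $\langle f_1,n_\gamma-n_{\gamma^0}\rangle=\|f_1\|^2\,Z$, where

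$$
\begin{aligned}
Y&=\sum_ky_kp_k, & y_k&=\tfrac12+(k-m-1)\,r_k,\\
Z&=\sum_k\frac{U_k}{U_m}\,\gamma_{k,k+1},\quad & U_k&=\frac{(k+m+1)!}{2^{k+m+1}\sqrt{k!\,(k+1)!\,m!\,(m+1)!}} .
\end{aligned} \tag{17}
$$

The ratio $U_{k+1}/U_k=(k+m+2)/[2\sqrt{(k+1)(k+2)}]$ exceeds one exactly when $k<m$. Hence $0<U_k\le U_m$.

Bessel's inequality gives $4g\|n_\gamma-n_{\gamma^0}\|^2\ge Y^2+(4m+2)|Z|^2$. Following a device used in Refs. [3,4], we make all terms quadratic in $\gamma$ by inserting $\sum p_k=1$. Four times the difference between the two sides of Eq. (15) is then at least $R+(4m+2)|Z|^2$, with

$$
R=\tfrac12\sum_{k,l}\Big[\big(H_k+H_l+2y_ky_l+\tfrac12\big)p_kp_l-|\gamma_{kl}|^2\Big]. \tag{18}
$$

Call the levels $m$ and $m+1$ *inner*, and all others *outer*. Let $w$ be the total occupation of the outer levels. Let $w'\le w$ be that of the levels $k\le m-2$ and $k\ge m+3$. We split $R$ into three parts and use $|\gamma_{kl}|^2\le p_kp_l$.

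(i) *Both indices inner.* Since $y_m=-\frac12$ and $y_{m+1}=\frac12$, these terms add up to $-|\gamma_{m,m+1}|^2$.

(ii) *One index inner and one outer.* These terms add up to at least

$$
\sum_{l\ \rm outer}p_l\Big[\big(H_l-y_l-\tfrac12\big)p_m+\big(H_l+y_l-\tfrac12\big)p_{m+1}\Big].
$$

From $0<r_k\le1$ we get $|y_{m-j}|+\frac12\le j+1$ for $j\ge1$, and $|y_{m+j}|+\frac12\le j$ for $j\ge2$. By Eq. (16), every coefficient is therefore nonnegative. We keep two of them. Using $y_{m-1}=-\frac32$ and $y_{m+2}=\frac12+\frac{2m+1}{2m+4}$, we obtain the lower bound

$$
3\,p_{m-1}p_m+\frac{3m+9}{m+2}\,p_{m+1}p_{m+2}.
$$

(iii) *Both indices outer.* The terms $y_ky_lp_kp_l$ form a square, which we drop. The rest is at least $w\sum_{l\ \rm outer}(H_l-\frac14)p_l$. All outer levels have $H_l\ge2$, and those counted in $w'$ have $H_l\ge5$. This part is thus at least $\frac74w(w-w')+\frac{19}4ww'$.

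Adding the three parts gives

$$
\begin{aligned}
R+(4m+2)|Z|^2&\ge Q-|\gamma_{m,m+1}|^2+\tfrac74w(w-w'),\\
Q&=(4m+2)|Z|^2+3p_{m-1}p_m+\frac{3m+9}{m+2}\,p_{m+1}p_{m+2}+\tfrac{19}4ww' .
\end{aligned} \tag{19}
$$

The only negative term is controlled by the definition of $Z$, which implies

$$
|\gamma_{m,m+1}|\le|Z|+\sum_{k\ne m}\sqrt{p_kp_{k+1}}\le|Z|+\sqrt{p_{m-1}p_m}+\sqrt{p_{m+1}p_{m+2}}+\sqrt{ww'} .
$$

The last step is the Cauchy-Schwarz inequality for the pairs $(k,k+1)$ with $k\le m-2$ or $k\ge m+2$. The members of these pairs nearer to $m$ are distinct outer levels, and the farther members are distinct levels counted in $w'$. A second application of Cauchy-Schwarz gives

$$
|\gamma_{m,m+1}|^2\le C_mQ,\qquad C_m=\frac1{4m+2}+\frac13+\frac{m+2}{3m+9}+\frac4{19}, \tag{20}
$$

where the term $\frac13$ is absent for $m=0$. Explicitly, $C_0=\frac{319}{342}$, $C_1=\frac{73}{76}$, and $C_m<\frac1{10}+\frac23+\frac4{19}=\frac{557}{570}$ for $m\ge2$. Thus $C_m<1$ for all $m$.

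The right side of Eq. (19) is therefore at least $(1-C_m)Q+\frac74w(w-w')\ge0$. It can vanish only if $Q=0$ and $w=0$, and then $\gamma_{m,m+1}=0$ by Eq. (20). This proves Eq. (15).

For two components at $P$, we now have $e\ge e[\gamma^0]+(x_A-x_B)^2/16$. Equality requires orthogonal order parameters and a diagonal $\gamma$ on the inner levels. For $x_A>x_B$, the ground states at $P$ are thus exactly $(m,m+1)$ and $(m+1,m)$.

To extend this result away from $P$, note that $e$ is affine in $(\nu,g)$. A state that is a ground state at several points is therefore one on their convex hull. Furthermore, any ground state at a point of the hull must be a ground state at each vertex that enters with positive weight.

The state $(m,m+1)$ is a ground state at $P$. It is also one at $O$, where $g=0$ and the two inner levels are degenerate and lowest. By the previous section, it is the unique ground state at the point $P'$ with $p=x_B$ and $\kappa=\kappa_m(x_B)\ge3/4$. Hence it is a ground state on the triangle $OPP'$, and the only one off the side $OP$. This triangle contains the whole region $x_B\le p\le1/2$, $\kappa\le1/2$. The same argument, with $p=x_A$ in place of $p=x_B$, applies to $(m+1,m)$. On $OP$, for $g>0$, exactly these two states coexist.

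***Phase diagram.***— We can now state the main result. *Let $m\le\nu\le m+1$ (or $\nu\le1$ if $m=0$), let $0<g\le g_m/2$, and define $p$ by Eq. (13). For $x_A>x_B$ the ground state is unique, except at $p=1/2$, and is given by the following table.*

| Range | Ground state | $\ell$ |
|---|---|---|
| $p\le0$ | $(m,m)$ | $m$ |
| $0<p<x_B$ | Eq. (6), $m'=m+1$ | $m+p$ |
| $x_B\le p<1/2$ | $(m,m+1)$ | $m+x_B$ |
| $1/2<p\le x_A$ | $(m+1,m)$ | $m+x_A$ |
| $x_A<p<1$ | Eq. (6), $m'=m+1$ | $m+p$ |
| $p=1$ | $(m+1,m+1)$ | $m+1$ |

The first row follows from Eq. (11), since $g_m/2\le g_{m-1}$ for $m\ge2$. For $x_A=x_B$ the two middle rows shrink to the line $p=1/2$.

Each unit of circulation thus enters through four continuous transitions and one discontinuous transition. The latter lies at

$$
\Omega=1+\lambda(m+2)-\frac{\sigma a}{2g_m}, \tag{21}
$$

where the components exchange their winding numbers and $\ell$ jumps by $x_A-x_B$. This line appears in Ref. [9] as an energy crossing between product states. We have shown that no mixed state preempts it. For the ratio $N_A/N_B=2$ used there, the jump is $\hbar/3$ per particle, so the transitions are not all continuous.

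The bound $g\le g_m/2$ has the correct order in $m$. On the line (21), for $m\ge1$, the energy of $(m+1,m-1)$ minus that of $(m+1,m)$ is

$$
x_B\big[1-\tfrac32\kappa+\tfrac12\kappa(3+\delta)x_B\big].
$$

This is negative if $\kappa>2/3$ and $x_B$ is small. The constant $1/2$ therefore cannot be replaced by any number above $2/3$ for all population ratios.

The lower bounds and the triangle argument also hold for $x_B=0$. For a single component with $g\le g_m/2$, the unique ground state is then $\Phi_m$ for $p<1/2$ and $\Phi_{m+1}$ for $p>1/2$. In this range the discontinuous transitions of Ref. [1] are thus exact, for every $m$.

***Finite anharmonicity.***— We finally return to Eq. (1), with no restriction on the order parameters. Let $\boldsymbol\Pi=-i\nabla-\hat{\mathbf z}\times\mathbf r$ and $K=\frac12\boldsymbol\Pi^2-1$. The operator $K$ is nonnegative, and its kernel is the lowest Landau level. With averages taken over both components,

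$$
\frac{\mathcal E-1-\lambda}\lambda=\frac{\langle K\rangle}\lambda+\tfrac12\langle\rho^4\rangle-1-(\nu+1)\langle L_z\rangle+\frac{\mathcal E_{\rm int}}\lambda , \tag{22}
$$

where $\mathcal E_{\rm int}\ge0$ is the interaction energy. Since $L_z=\rho^2+(\mathbf r\times\boldsymbol\Pi)_z$,

$$
|\langle L_z\rangle|\le\langle\rho^4\rangle^{1/2}+\langle\rho^4\rangle^{1/4}\big(2\langle K\rangle+2\big)^{1/2}.
$$

Take ground states along a sequence with $\lambda\to0$, all $\sigma a_{ij}/\lambda\to g$, and $\nu$ convergent. Trial states in the lowest Landau level show that the upper limit of Eq. (22) is at most $\min e$. The bound on $\langle L_z\rangle$ then gives $\langle\rho^4\rangle=O(1)$ and $\langle K\rangle=O(\lambda)$.

Along a subsequence, therefore, $\nabla\Psi_i$ converges weakly in $L^2$, $\Psi_i$ converges strongly in $L^2$ and $L^4$, and $\rho\Psi_i$ converges strongly in $L^2$. The limit lies in the kernel of $K$. Both $\langle L_z\rangle$ and $\mathcal E_{\rm int}/\lambda$ converge, and $\langle\rho^4\rangle$ is lower semicontinuous. Hence the limit minimizes $e$.

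Now fix $m$, $x_A>x_B$, and $0<g\le g_m/2$. For small $\lambda$ and $\sigma a_{ij}/\lambda$ close to $g$, every ground state in the window $x_B\le p\le x_A$ must have $\ell$ close to $m+x_B$ or to $m+x_A$. The first value occurs at the lower end of the window and the second at the upper end. The ground-state energy is concave in $\Omega$, so $\ell$ is nondecreasing, and it must jump between the two values. The full Gross-Pitaevskii theory thus has a first-order transition, whose position and size tend to Eq. (21) and $x_A-x_B$.

***Summary.***— We have determined global mean-field ground states of a rotating two-component gas in the limit of a weakly quartic trap. The phases with a common vortex are characterized at all couplings by Eq. (11). For equal populations, the ground state between them is known up to the boundary (14). For arbitrary populations, the phase diagram is complete for $\sigma a\le\lambda g_m/2$, and any imbalance produces one first-order line for each unit of circulation.

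We have not determined the optimal constant in this last bound, which lies between $1/2$ and $2/3$. The phases at stronger coupling, beyond the regions described above, also remain open. The plateaus of $\ell$ at $m+x_B$ and $m+x_A$, and the jump between them, give a direct experimental test of the phase diagram.
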